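\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Rigidity by averaging]
{Rigidity of Hamiltonian actions on Poisson manifolds by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miranda, Monnier and Zung showed, by the Nash--Moser method, that
Hamiltonian actions of compact semisimple type on Poisson manifolds are
rigid. We give a short finite-dimensional proof of the local, semilocal
and global forms of their theorem. It consists of one average over the
group and one application of Moser's path method, both carried out near
the zero section of the cotangent bundle. The two momentum maps only
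need to be $C^2$-close.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give an elementary proof that two close momentum maps
of compact semisimple type on a Poisson manifold differ by a Poisson
diffeomorphism.

Results of this kind go back to Bochner \cite{Bo}, who linearized
compact group actions at a fixed point by averaging, and to Palais
\cite{Pa}, who showed that nearby actions of a compact group on a
compact manifold are conjugate. For symplectic actions, Moser's path
method \cite{Mo} turns the conjugating map into a symplectomorphism
\cite[Section 2]{MMZ}.

On a Poisson manifold this argument fails at the first step, because
the map given by Palais' theorem need not respect the symplectic
leaves. Ginzburg \cite{Gi} proved rigidity along smooth paths of
Poisson actions, but two close actions do not come with a path joining
them. For Hamiltonian actions of compact semisimple type the problem
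was solved by Miranda, Monnier and Zung \cite{MMZ}. Their proof, which
to our knowledge is the only one available, combines Conn's Sobolev
estimates for homotopy operators \cite{Co} with an abstract Nash--Moser
normal form theorem. The later extension in \cite{EM} rests on the same
normal form theorem.

We look for the graph of the conjugating map instead of the map itself.
For any Poisson manifold $M$, a neighbourhood $S$ of the zero section of
$T^*M$ has a symplectic form and two maps $s,t:S\to M$ that behave like
the two projections of $M\times\overline M$ in the symplectic case. Two
momentum maps $\lambda,\mu$ on $M$ give a \emph{single} momentum map
\[
J=\mu\circ t-\lambda\circ s
\]
on $S$. If $\mu$ is close to $\lambda$, the zero section is almost
invariant under the action generated by $J$. We move it to an invariant
Lagrangian submanifold. There $J$ vanishes, and this is the required
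equation $\mu\circ\psi=\lambda$. No smoothing operators, cohomology or
estimates of higher derivatives are involved, and the Poisson structure
need not be integrable.

The ingredients are known. The manifold $S$ is the local symplectic
groupoid of \cite{We1,Ka,CDW}, although we never use its multiplication.
We take its construction from Crainic and M\u{a}rcu\c{t} \cite{CM} (see
also \cite{FM2}); an equivariant version was used in \cite{FM1}. That
Lagrangian bisections induce Poisson maps is in \cite{CDW}. For
$\mu=\lambda$, the map $J$ is the usual momentum map of the lifted
action \cite{FOR}. The closest precedent for our two main steps is the
work of Zambon \cite{Za}, who obtains invariant isotropic submanifolds
from Weinstein's averaging \cite{We2} followed by the path method. He
proposes to apply this to graphs of almost equivariant
symplectomorphisms, and notes that one must then show that the result is
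still a graph. The relation between Moser flows and bisections is
explained in \cite{AM}. For Conn's linearization theorem, Nash--Moser
was replaced by geometry in \cite{CF}.

What we add is the use of the mixed momentum map $J$, together with two
observations. Its action covers a fixed action on $M$, so the average
can be taken linearly in the fibres of $s$. The Moser flow can be taken
along the fibres of $t$, and it then preserves the property of being a
graph. None of the results just quoted is used without proof in the
argument.

\medskip
\noindent\textbf{Organization of this paper.}
Section \ref{sec:results} contains the statements. In Section
\ref{sec:lift} we lift the problem to $S$, and in Section
\ref{sec:proof} we solve it there. The Appendix proves two standard
lemmas: the construction of $S$, and the integration of a perturbed Lie
algebra action.

\section{Rigidity of Hamiltonian actions}\label{sec:results}

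\subsection{Conventions and norms}

Manifolds and maps are $C^\infty$. On a Poisson manifold $(M,\pi)$ we
write $\pi^\sharp a=\pi(a,\cdot)$ and $X_f=\pi^\sharp df=\{f,\cdot\}$.
Throughout, $\fg$ is a semisimple Lie algebra of compact type and $G$ is
its connected, simply connected group. By Weyl's theorem $G$ is compact;
$dg$ is its Haar probability measure.

A \emph{momentum map} is a map $\lambda:M\to\fg^*$ whose components
$\lambda_\xi=\langle\lambda,\xi\rangle$ satisfy
$\{\lambda_\xi,\lambda_\eta\}=\lambda_{[\xi,\eta]}$. It \emph{generates
an action} if there is a right action of $G$ on $M$ for which
$x\mapsto x\cdot\exp(r\xi)$ is the flow of $X_{\lambda_\xi}$. This holds
when $M$ is compact, and when $\lambda$ comes from a Hamiltonian action
of any Lie group with Lie algebra $\fg$.

We denote by $\|\cdot\|_{k,W}$ a $C^k$-norm on a compact set $W$, by
$B_R\subset\R^n$ the closed ball of radius $R$ about $0$, and by
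$\mathcal U_R(N)$ the closed tubular neighbourhood of radius $R$ of a
compact submanifold $N$. In \cite[Section 5.2]{MMZ} the action of
$\lambda$ is made orthogonal before any estimate is carried out. We keep
this normalization: balls are taken in coordinates in which that action
is orthogonal, and tubes are taken for an invariant metric. For other
choices see Remark \ref{rem:coordinates}. The notation $A\Subset A'$
means that $\overline A$ is a compact subset of $A'$.

\subsection{The results}

By a \emph{Poisson embedding} we mean a smooth Poisson diffeomorphism
from one open subset of $M$ onto another.

\begin{thm}[Local rigidity]\label{thm:local}
Let $U\subset\R^n$ be an open set containing $B_R$, with a Poisson
structure and a momentum map $\lambda$ generating an action that fixes
$0$. There is $\varepsilon>0$ such that, for every momentum map $\mu$ on
$U$ with $\|\mu-\lambda\|_{2,B_R}\le\varepsilon$, some Poisson embedding
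$\psi$ of a neighbourhood of $B_{R/2}$ into $B_R$ satisfies
$\mu\circ\psi=\lambda$.
\end{thm}

\begin{thm}[Semilocal rigidity]\label{thm:semilocal}
Let $\lambda$ be a momentum map generating an action on an open subset
$U$ of a Poisson manifold, and let $N$ be a compact invariant
submanifold with $\mathcal U_R(N)\subset U$. There is $\varepsilon>0$
such that, for every momentum map $\mu$ on $U$ with
$\|\mu-\lambda\|_{2,\mathcal U_R(N)}\le\varepsilon$, some Poisson
embedding $\psi$ of a neighbourhood of $\mathcal U_{R/2}(N)$ into
$\mathcal U_R(N)$ satisfies $\mu\circ\psi=\lambda$.
\end{thm}

\begin{thm}[Global rigidity]\label{thm:global}
Let $\lambda$ be a momentum map on a compact Poisson manifold $M$. There
is $\varepsilon>0$ such that, for every momentum map $\mu$ on $M$ with
$\|\mu-\lambda\|_{2,M}\le\varepsilon$, some smooth Poisson
diffeomorphism $\psi$ of $M$ satisfies $\mu\circ\psi=\lambda$.
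\end{thm}

\begin{rem}
In \cite{MMZ} the difference $\mu-\lambda$ must be small in $C^l$ and
bounded in $C^{2l-1}$, for a large $l$ depending on the dimension. Here
$l=2$ and the second condition is not needed. Nor do we assume that
$\mu$ generates an action, fixes $0$ or preserves $N$.
\end{rem}

The three theorems are special cases of the following one.

\begin{thm}\label{thm:main}
Let $\lambda$ be a momentum map generating an action on a Poisson
manifold $M$. Let $K$ be a compact invariant set and $W$ a compact
neighbourhood of $K$. There are $\varepsilon>0$ and an open
neighbourhood $O$ of $K$ with the following property. If $\mu$ is a
momentum map defined near $W$ and
$\|\mu-\lambda\|_{2,W}\le\varepsilon$, then there is a Poisson embedding
$\psi:O\to\Int W$ with $\mu\circ\psi=\lambda$.
\end{thm}

\section{Lifting the problem to the cotangent bundle}\label{sec:lift}

Let $\lambda$ generate an action on $M$, and let $s:T^*M\to M$ be the
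projection. The cotangent lift of the action is linear on the fibres.
We write it $z\cdot g$ and denote its generators by $E_\xi$. The next
lemma is proved in the Appendix.

\begin{lem}\label{lem:S}
There are an invariant open neighbourhood $S\subset T^*M$ of the zero
section, a symplectic form $\omega=d\theta$ on $S$ and a map $t:S\to M$,
with $\theta=0$ and $t=s$ along the zero section, such that:
\begin{itemize}
\item[a)] if $v\in T_zS$, $a\in T^*_{s(z)}M$ and $b\in T^*_{t(z)}M$, then
\begin{equation}\label{eq:pair}
i_v\omega=t^*b-s^*a\quad\Longrightarrow\quad
s_*v=\pi^\sharp a,\quad t_*v=\pi^\sharp b\,;
\end{equation}
\item[b)] $i_{E_\xi}\omega=d(t^*\lambda_\xi-s^*\lambda_\xi)$ for all
$\xi\in\fg$.
\end{itemize}
\end{lem}

Given a second momentum map $\mu$ on $M$, define functions $J_\xi$ and
vector fields $Y_\xi$ on $S$ by
\[
J_\xi=t^*\mu_\xi-s^*\lambda_\xi,\qquad i_{Y_\xi}\omega=dJ_\xi .
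\]
The $Y_\xi$ preserve $\omega$. By \eqref{eq:pair} we have
$s_*Y_\xi=X_{\lambda_\xi}$ and $t_*Y_\xi=X_{\mu_\xi}$, so that
\begin{equation}\label{eq:J}
\omega(Y_\eta,Y_\xi)=Y_\xi J_\eta
=t^*\{\mu_\xi,\mu_\eta\}-s^*\{\lambda_\xi,\lambda_\eta\}
=J_{[\xi,\eta]} .
\end{equation}
Since $i_{[Y_\xi,Y_\eta]}\omega=d(Y_\xi J_\eta)$, it follows that
$[Y_\xi,Y_\eta]=Y_{[\xi,\eta]}$.

\begin{lem}\label{lem:graph}
Let $\Lambda\subset S$ be a Lagrangian submanifold to which all the
$Y_\xi$ are tangent. Suppose that $s|_\Lambda$ and $t|_\Lambda$ are open
embeddings. Then $\psi=t\circ(s|_\Lambda)^{-1}$ is a Poisson embedding
and $\mu\circ\psi=\lambda$.
\end{lem}

\begin{proof}
By \eqref{eq:J} and $\fg=[\fg,\fg]$, every $J_\xi$ vanishes on
$\Lambda$. This says that $\mu\circ\psi=\lambda$. Next let
$z\in\Lambda$, $b\in T^*_{t(z)}M$ and $a=\psi^*b$. The covector
$t^*b-s^*a$ vanishes on the Lagrangian subspace $T_z\Lambda$, so it
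equals $i_v\omega$ with $v\in T_z\Lambda$. By \eqref{eq:pair},
\[
\psi_*\pi^\sharp\psi^*b=\psi_*s_*v=t_*v=\pi^\sharp b .
\]
Hence $\psi$ is Poisson.
\end{proof}

The fields $Y_\xi$ need not be complete. To average along them we use
the following form of Reeb stability, also proved in the Appendix.

\begin{lem}\label{lem:integration}
Let $P\Subset S$ be an invariant open set and $Q\subset S$ a compact
neighbourhood of $\overline P$. Let $\xi\mapsto Y_\xi$ be a Lie algebra
homomorphism from $\fg$ to the vector fields on $S$. If $Y$ is
sufficiently $C^1$-close to $E$ on $Q$, there is a smooth map
\[
P\times G\to S,\qquad (z,g)\mapsto z\star g,
\]
such that $z\star e=z$ and each curve $r\mapsto z\star(g\exp r\xi)$ is
an integral curve of $Y_\xi$. As $Y\to E$ in $C^1(Q)$, the map
$z\mapsto z\star g$ tends to $z\mapsto z\cdot g$ in $C^1(P)$, uniformly
in $g$.
\end{lem}

\section{Proof of the main theorems}\label{sec:proof}

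\subsection{Idea of the proof}

We need a submanifold $\Lambda$ as in Lemma \ref{lem:graph}. For
$\mu=\lambda$ the zero section will do. In general, Bochner's averaging
formula gives a map $\Psi$ that intertwines $\star$ with the cotangent
lift. The zero set of $\Psi$ is an invariant section of $s$, on which
$\omega$ is small and exact. The path method then makes it Lagrangian.

\subsection{Proof of Theorem \ref{thm:main}}

Replace $M$ by the invariant open set $\{x: x\cdot G\subset\Int W\}$,
which contains $K$, and apply Section \ref{sec:lift} to it. Fix an
invariant metric and invariant open sets
\[
K\subset O\Subset M_0\Subset M_1\Subset M .
\]
Fix $\delta>0$ and an invariant open set $P\Subset S$ that contains the
balls $D_x=\{z\in T^*_xM:|z|\le\delta\}$ for all $x\in\overline{M_1}$.
None of these choices depends on $\mu$.

We call a quantity \emph{small} if it tends to $0$ with
$\|\mu-\lambda\|_{2,W}$, and we decrease $\varepsilon$ finitely many
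times without further mention. By Lemma \ref{lem:S}\,b),
\[
i_{Y_\xi-E_\xi}\,\omega=t^*d(\mu_\xi-\lambda_\xi).
\]
So $Y-E$ is $C^1$-small on compact subsets of $S$, and Lemma
\ref{lem:integration} applies. We have
\begin{equation}\label{eq:action}
s(z\star g)=s(z)\cdot g,\qquad (z\star h)\star g=z\star(hg),
\end{equation}
the first for $z\in P$ and the second when also $z\star h\in P$. Indeed,
for $g=\exp r\xi$ the two sides of each identity are integral curves of
the same vector field with the same initial point, and $\exp$ is onto.

\medskip
\noindent\textbf{Step 1: an invariant section.}
By \eqref{eq:action}, the points $(z\star g)\cdot g^{-1}$ all lie in the
vector space $T^*_{s(z)}M$. We can therefore define
\[
\Psi(z)=\int_G (z\star g)\cdot g^{-1}\,dg\ \in\ T^*_{s(z)}M,
\qquad z\in P .
\]
This map is smooth and $C^1$-close to the identity. The substitution
$g\mapsto h^{-1}g$ gives
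\begin{equation}\label{eq:Psi}
\Psi(z\star h)=\Psi(z)\cdot h\qquad\text{whenever } z,\ z\star h\in P .
\end{equation}

For $x\in M_1$, the map $z\mapsto z-\Psi(z)$ is a contraction of $D_x$
into its interior. Thus $\Psi$ has exactly one zero $\sigma(x)$ in
$D_x$. By the implicit function theorem, $\sigma:M_1\to S$ is a smooth,
$C^1$-small section of $s$.

The point $\sigma(x)\star h$ lies over $x\cdot h$ and is close to
$\sigma(x)\cdot h$, so it belongs to $D_{x\cdot h}$. By \eqref{eq:Psi}
it is a zero of $\Psi$. Hence $\sigma(x)\star h=\sigma(x\cdot h)$, and
differentiating in $h$ we get
\begin{equation}\label{eq:sigma}
\sigma_*X_{\lambda_\xi}=Y_\xi\circ\sigma .
\end{equation}

\medskip
\noindent\textbf{Step 2: making it Lagrangian.}
Since $Y_\xi$ preserves $\omega$, equation \eqref{eq:sigma} shows that
$\sigma^*\omega$ is $G$-invariant. The average $\gamma$ of
$\sigma^*\theta$ over $G$ is therefore an invariant $1$-form on $M_1$
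with
\[
d\gamma=\sigma^*\omega .
\]
Both $\gamma$ and $d\gamma$ are $C^0$-small, because $\sigma$ is
$C^1$-small and the zero section pulls $\theta$ and $\omega$ back to
$0$. So for $0\le\tau\le1$ the pointwise linear equation
\begin{equation}\label{eq:a}
a_\tau+(1-\tau)\,i_{\pi^\sharp a_\tau}d\gamma=\gamma
\end{equation}
has a unique solution $a_\tau\in\Omega^1(M_1)$. It is $C^0$-small,
smooth in all variables, and invariant by uniqueness. On
$S\cap s^{-1}(M_1)$ define closed forms $\omega_\tau$ and vector fields
$Z_\tau$ by
\[
\omega_\tau=\omega-(1-\tau)\,s^*d\gamma,\qquad
i_{Z_\tau}\omega=-s^*a_\tau .
\]
By \eqref{eq:pair},
\begin{equation}\label{eq:Z}
s_*Z_\tau=\pi^\sharp a_\tau,\qquad t_*Z_\tau=0 .
\end{equation}
The field $Z_\tau$ is $C^0$-small on compact sets, and $\sigma(M_0)$ is
close to the zero section over $M_0\Subset M_1$. Hence the flow $F_\tau$
of $Z_\tau$ is defined near $\sigma(M_0)$ up to time $1$. Put
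\[
j=F_1\circ\sigma:M_0\to S,\qquad \Lambda=j(M_0).
\]
We check the three hypotheses of Lemma \ref{lem:graph}.

\smallskip
\emph{The two projections.} By \eqref{eq:Z}, $s\circ j$ is the time-one
flow of $\pi^\sharp a_\tau$. So it is an open embedding, and in
particular $j$ is an embedding. The image of $s\circ j$ contains $O$,
because backward trajectories of this small field that start in $O$
stay in $M_0$. Again by \eqref{eq:Z}, $t\circ j=t\circ\sigma$. The map
$t\circ\sigma$ is $C^1$-close to the inclusion on $M_1$, so it is an
open embedding on $M_0$.

\smallskip
\emph{$\Lambda$ is Lagrangian.} Equations \eqref{eq:a} and \eqref{eq:Z}
give $i_{Z_\tau}\omega_\tau=-s^*\gamma$. Thus
$\mathcal L_{Z_\tau}\omega_\tau+\partial_\tau\omega_\tau=0$, and
$F_1^*\omega=\omega-s^*d\gamma$. It follows that
$j^*\omega=\sigma^*\omega-d\gamma=0$. Also
$\dim\Lambda=\frac12\dim S$.

\smallskip
\emph{$\Lambda$ is invariant.} The field $Y_\xi$ preserves $\omega$. It
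preserves $s^*a_\tau$ too, since it projects to $X_{\lambda_\xi}$.
Therefore it commutes with $Z_\tau$ and is preserved by $F_1$. It is
tangent to $\sigma(M_0)$ by \eqref{eq:sigma}, hence also to $\Lambda$.

\smallskip
Lemma \ref{lem:graph} now gives a Poisson embedding $\psi$ of
$s(\Lambda)\supset O$ into $M\subset\Int W$ with
$\mu\circ\psi=\lambda$. \qed

\subsection{Proof of Theorems \ref{thm:local}, \ref{thm:semilocal} and
\ref{thm:global}}

Apply Theorem \ref{thm:main} on $U$, $U$ and $M$ respectively, with
\[
(K,W)=(B_{R/2},B_R),\qquad
(\mathcal U_{R/2}(N),\mathcal U_R(N)),\qquad (M,M).
\]
In the last case $\psi$ is an open embedding of a compact manifold into
itself. It maps each of the finitely many components onto a component,
and distinct ones onto distinct ones, so it is onto. \qed

\begin{rem}\label{rem:coordinates}
If the coordinates or the metric are not adapted to the action, take for
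$K$ the union of the orbits through the smaller ball or tube. The
conclusion then holds on every closed ball or tube whose orbits stay in
the interior of the one on which $\mu-\lambda$ is measured.
\end{rem}

\section{Appendix: two standard lemmas}

\subsection{Proof of Lemma \ref{lem:S}}

The construction is that of \cite{CM}, and the proof of a) is their
argument written in coordinates.

Choose an invariant linear connection on $T^*M$. Let $V$ be the vector
field on $T^*M$ whose value at $z$ is the horizontal lift of
$\pi^\sharp z$, and let $\varphi_r$ be its flow. The field $V$ is
invariant and vanishes on the zero section. So the points whose
trajectory exists for $0\le r\le1$ and lies over some chart of $M$ form
an invariant open neighbourhood of the zero section. On it we put
\[
t=s\circ\varphi_1,\qquad
\theta=\int_0^1\varphi_r^*\theta_\can\,dr,\qquad \omega=d\theta,
\]
where $\theta_\can=\sum y_i\,dx^i$ in cotangent coordinates $(x,y)$. The
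form $\theta$ is invariant, and along the zero section $\theta=0$ and
$t=s$.

Fix a trajectory $\varphi_r(z)=(x(r),y(r))$. It satisfies
$\dot x=\pi^\sharp_xy$, while $\dot y$ is quadratic in $y$. Let $A(r)$
be the Jacobian matrix at $x(r)$ of the vector field
$x\mapsto\pi^\sharp_x\,y(r)$. This is the Hamiltonian vector field of a
linear function, so it preserves $\pi$. Along the trajectory this reads
\begin{equation}\label{eq:Jacobi}
\tfrac{d}{dr}\pi^\sharp=A\pi^\sharp+\pi^\sharp A^{T}.
\end{equation}
For tangent vectors $v,v'$ at $z$, let $(u(r),p(r))$ and
$(u'(r),p'(r))$ be the $x$- and $y$-components of $(\varphi_r)_*v$ and
$(\varphi_r)_*v'$. Then
\begin{equation}\label{eq:variation}
\dot u=Au+\pi^\sharp p,\qquad
\omega(v,v')=\int_0^1\big(\langle p,u'\rangle-\langle p',u\rangle\big)dr .
\end{equation}
On the zero section $A=0$ and $p,p'$ are constant, so
\[
\omega(v,v')=\langle p,u'(0)\rangle-\langle p',u(0)\rangle
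+\langle p,\pi^\sharp p'\rangle ,
\]
which is nondegenerate. We let $S$ be the invariant open set where
$\omega$ is nondegenerate.

\smallskip
a) Start from a pair $(v,a)$ with $s_*v=\pi^\sharp a$. Solve the linear
equation
\[
\dot c=p-A^Tc,\qquad c(0)=a,
\]
and put $b=c(1)$. By \eqref{eq:Jacobi}, $\pi^\sharp c$ satisfies the
same differential equation as $u$, with the same initial value. So
$u=\pi^\sharp c$, and in particular $t_*v=\pi^\sharp b$. Moreover,
\[
\tfrac{d}{dr}\langle c,u'\rangle
=\langle p,u'\rangle+\langle c,\pi^\sharp p'\rangle
=\langle p,u'\rangle-\langle p',u\rangle .
\]
By \eqref{eq:variation} this integrates to $i_v\omega=t^*b-s^*a$.

The pairs $(v,a)$ with $s_*v=\pi^\sharp a$ form a vector space of
dimension $2\dim M$. The linear map $(v,a)\mapsto(a,b)$ is injective,
because $\omega$ is nondegenerate. So every pair $(a,b)$ arises in this
way. As $v$ is determined by $i_v\omega$, this proves \eqref{eq:pair}.

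\smallskip
b) At a point $z\in T^*M$ we have
\[
\theta_\can(E_\xi)=\langle z,\pi^\sharp d\lambda_\xi\rangle
=-\langle d\lambda_\xi,\pi^\sharp z\rangle=-V(s^*\lambda_\xi).
\]
Since $\varphi_r$ preserves $E_\xi$, integration along the flow gives
$\theta(E_\xi)=s^*\lambda_\xi-t^*\lambda_\xi$. Finally
$i_{E_\xi}\omega=-d(\theta(E_\xi))$, because $\theta$ is invariant. \qed

\subsection{Proof of Lemma \ref{lem:integration}}

Give $G$ a bi-invariant metric, of diameter $\Delta$. Paths are
piecewise smooth and start at $e$. There is $\ell$ such that every loop
of length at most $2\Delta+2$ can be contracted through loops of length
at most $\ell$. To see this, fix a fine finite net in $G$ containing
$e$. Moving along short geodesics deforms such a loop, through loops of
bounded length, to a geodesic polygon with a bounded number of vertices,
all in the net. There are finitely many such polygons, and each is
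contractible.

The \emph{lift} of a path $c$ from $z\in P$ is the solution of
$\dot\zeta=Y_{c^{-1}\dot c}(\zeta)$ with $\zeta(0)=z$. For $Y=E$ it is
$z\cdot c$, which stays in $P$. Parametrize $c$ by arc length and apply
Gronwall's inequality to this equation and to its linearization. We find
that, for $Y$ close enough to $E$ in $C^1(Q)$, all paths of length at
most $\ell$ lift from all points of $P$. We also find that the endpoint
of the lift, as a function of $z$, tends in $C^1$ to the unperturbed one
as $Y\to E$, uniformly in the path.

Regard $\xi\in\fg$ as a left-invariant vector field. The fields
$(\xi,Y_\xi)$ span an involutive distribution on $G\times S$, whose
leaves project to $G$ by local diffeomorphisms. The curve $(c,\zeta)$ is
the lift of $c$ to the leaf through $(e,z)$. By the monodromy theorem
and the choice of $\ell$, loops of length at most $2\Delta+2$ lift to
loops. So all paths of length at most $\Delta+1$ ending at $g$ have
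lifts with the same endpoint. We call it $z\star g$.

For $|\xi|<1$ we may reach $g\exp\xi$ by a minimizing geodesic to $g$
followed by $r\mapsto g\exp r\xi$. Thus $z\star(g\exp\xi)$ is the image
of $z\star g$ under the time-one flow of $Y_\xi$. This gives both the
smoothness of $\star$ and the statement on integral curves. \qed

\begin{thebibliography}{99}

\bibitem{AM} A. Alekseev and E. Meinrenken, \emph{Linearization of
Poisson Lie group structures}, J. Symplectic Geom. \textbf{14} (2016),
227--267.

\bibitem{Bo} S. Bochner, \emph{Compact groups of differentiable
transformations}, Ann. of Math. \textbf{46} (1945), 372--381.

\bibitem{Co} J. Conn, \emph{Normal forms for smooth Poisson structures},
Ann. of Math. \textbf{121} (1985), 565--593.

\bibitem{CDW} A. Coste, P. Dazord and A. Weinstein, \emph{Groupo\"{\i}des
symplectiques}, Publ. D\'ep. Math. Univ. Claude-Bernard Lyon I
\textbf{2A} (1987), 1--62.

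\bibitem{CF} M. Crainic and R. L. Fernandes, \emph{A geometric approach
to Conn's linearization theorem}, Ann. of Math. \textbf{173} (2011),
1121--1139.

\bibitem{CM} M. Crainic and I. M\u{a}rcu\c{t}, \emph{On the existence of
symplectic realizations}, J. Symplectic Geom. \textbf{9} (2011),
435--444; arXiv:1009.2085.

\bibitem{EM} C. Esposito and E. Miranda, \emph{Rigidity of infinitesimal
momentum maps}, arXiv:1410.5202.

\bibitem{FOR} R. L. Fernandes, J.-P. Ortega and T. Ratiu, \emph{The
momentum map in Poisson geometry}, Amer. J. Math. \textbf{131} (2009),
1261--1310.

\bibitem{FM1} P. Frejlich and I. M\u{a}rcu\c{t}, \emph{The normal form
theorem around Poisson transversals}, Pacific J. Math. \textbf{287}
(2017), 371--391.

\bibitem{FM2} P. Frejlich and I. M\u{a}rcu\c{t}, \emph{On dual pairs in
Dirac geometry}, Math. Z. \textbf{289} (2018), 171--200.

\bibitem{Gi} V. Ginzburg, \emph{Momentum mappings and Poisson
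cohomology}, Internat. J. Math. \textbf{7} (1996), 329--358.

\bibitem{Ka} M. Karasev, \emph{Analogues of the objects of Lie group
theory for nonlinear Poisson brackets}, Math. USSR-Izv. \textbf{28}
(1987), 497--527.

\bibitem{MMZ} E. Miranda, Ph. Monnier and N. T. Zung, \emph{Rigidity of
Hamiltonian actions on Poisson manifolds}, Adv. Math. \textbf{229}
(2012), 1136--1179; arXiv:1102.0175.

\bibitem{Mo} J. Moser, \emph{On the volume elements on a manifold},
Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{Pa} R. Palais, \emph{Equivalence of nearby differentiable
actions of a compact group}, Bull. Amer. Math. Soc. \textbf{67} (1961),
362--364.

\bibitem{We1} A. Weinstein, \emph{The local structure of Poisson
manifolds}, J. Differential Geom. \textbf{18} (1983), 523--557.

\bibitem{We2} A. Weinstein, \emph{Almost invariant submanifolds for
compact group actions}, J. Eur. Math. Soc. \textbf{2} (2000), 53--86.

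\bibitem{Za} M. Zambon, \emph{Submanifold averaging in Riemannian and
symplectic geometry}, J. Eur. Math. Soc. \textbf{8} (2006), 77--122;
arXiv:math/0208203.

\end{thebibliography}

\end{document}
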